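# Graph products at infinity: semistability without finite presentation, and in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihalik determined which graph products of finitely presented groups are semistable at infinity, and raised the problem of extending his theorem to finitely generated groups. We solve this problem. The verbatim extension is false, and there is exactly one further obstruction. We also prove a homological version of his theorem in every degree, characterize the graph products that are simply connected at infinity, and compute $H^*(G;\mathbb ZG)$ when finite and infinite vertex groups both occur.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph, not necessarily connected, with vertex set $V$. Let $G$ be the graph product over $\Gamma$ of nontrivial finitely generated groups $G_v$. We use the following notation.

- $L$ is the flag complex of $\Gamma$. The empty set counts as a simplex.
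- For $W\subset V$, $G_W$ is the subgroup generated by the $G_v$ with $v\in W$.
- For $\tau\in L$, $\operatorname{Lk}\tau$ is its link, $\operatorname{lk}\tau$ is the vertex set of the link, and $\operatorname{st}\tau=\tau\cup\operatorname{lk}\tau$. In particular $\operatorname{Lk}\emptyset=L$.
- $K-\sigma$ is the full subcomplex of $K$ on the vertices outside $\sigma$.
- $V_f$ and $V_\infty$ are the sets of vertices with finite and infinite groups. A simplex is *spherical* if it lies in $V_f$. Thus $G_W$ is finite exactly when $W$ is a spherical simplex.
- A simplex $\sigma$ *separates* if $L-\sigma$ has at least two components.
- The graph product is *degenerate* if $\Gamma$ is complete and $|V_\infty|\le1$. Then $G$ is a vertex group times a finite group.

Connected spaces are nonempty, and *multi-ended* means having at least two ends.

A connected locally finite complex is *semistable* if any two proper rays converging to the same end are properly homotopic. Let $\Pi$ be a group with a finite generating set $S$ and a finite set $R$ of relations, not necessarily defining. Form $Z(S,R)$ from the Cayley graph by attaching a 2-cell at every vertex for every relation in $R$. Following [M86] and [M20, §5], $\Pi$ is *semistable* if some $Z(S,R)$ is. This does not depend on $S$, and it is the usual notion for finitely presented groups.

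### Previous results

Mihalik [M20, Theorem 1.3] proved the following. *If $\Gamma$ is connected and all $G_v$ are finitely presented, then $G$ fails to be semistable if and only if some $G_v$ is not semistable and has $G_{\operatorname{lk}v}$ finite.* This is also the result recorded in his 2025 survey [M25b, §2.4.18].

His proof uses the Mihalik–Tschantz theorem [MT], that an amalgam of finitely presented semistable groups over a finitely generated subgroup is semistable. In [M20, §5] he identifies that theorem as the obstacle to treating finitely generated groups. He has since shown that the lamplighter group is not semistable [M25a].

Connectivity at infinity was determined for right-angled Artin groups by Brady and Meier [BM], and for Coxeter groups by Davis and Meier [DM]. The groups $H^*(G;\mathbb ZG)$ were computed in [DDJMO] when all $G_v$ are finite. Davis and Okun [DO] computed an associated graded group when all $G_v$ are infinite. See [DK, §1] for a summary of these two cases.

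### New results

**Theorem A.** *Let all $G_v$ be finitely generated. Then $G$ fails to be semistable if and only if at least one of the following holds.*

*(a) For some $v$, $G_v$ is not semistable and $G_{\operatorname{lk}v}$ is finite.*

*(b) Some spherical simplex separates, and some vertex group is not finitely presented.*

*In particular, every nondegenerate one-ended graph product of finitely generated groups is semistable.*

This contains Mihalik's theorem, and the proof does not use [MT].

Condition (b) cannot be omitted. Let $\Pi$ be finitely generated but not finitely presented. Then $\Pi\times\mathbb Z$ is semistable, but the graph product over a path with groups $\Pi\times\mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2$, in that order, is not. Neither is $(\Pi\times\mathbb Z)*\mathbb Z/2$. So the verbatim finitely generated versions of Mihalik's theorem and of the Mihalik–Tschantz theorem are both false.

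For the next result, let $\Pi$ have type $F_{k+1}$. Let $Z$ be the universal cover of a finite $(k+1)$-skeleton of a $K(\Pi,1)$. Call $\Pi$ *$H_k$-semistable* if the inverse system $H_k(Z-C)$, for $C$ compact, is Mittag-Leffler.

**Theorem B.** *Let $k\ge1$ and let all $G_v$ have type $F_{k+1}$. Then $G$ fails to be $H_k$-semistable if and only if there are $v\in V$ and $1\le i\le k$ such that $G_v$ is not $H_i$-semistable and*
$$H^{k-i}(G_{\operatorname{lk}v};\mathbb QG_{\operatorname{lk}v})\neq0 .$$

For $k=1$ the displayed condition says that $G_{\operatorname{lk}v}$ is finite, as in Mihalik's theorem. Like his theorem, Theorem B reduces the question to the vertex groups. It does not produce a finitely presented non-semistable group.

**Theorem C.** *Let $G$ be a nondegenerate graph product of finitely presented groups. Then $G$ is one-ended and simply connected at infinity if and only if, for every spherical simplex $\sigma$:*

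1. *$L-\sigma$ is simply connected;*
2. *$\operatorname{Lk}v-\sigma$ is connected whenever $G_v$ is multi-ended;*
3. *$\operatorname{Lk}\{u,v\}-\sigma$ is nonempty whenever $\{u,v\}$ is an edge and both $G_u$ and $G_v$ are multi-ended.*

So the answer depends only on $\Gamma$ and the numbers of ends of the vertex groups.

**Theorem D.** *If all $G_v$ have type $F_\infty$, then, as abelian groups,*
$$H^n(G;\mathbb ZG)\cong\bigoplus_{(\tau,\sigma)}\ \bigoplus_{p+q=n}\widetilde H^{p-1}\big(\operatorname{Lk}\tau-\sigma;\,H^q(G_\tau;\mathbb ZG_\tau)\big)^{\oplus\mu(\tau,\sigma)} .$$
*Here $\tau$ runs over the simplices contained in $V_\infty$, and $\sigma$ over the spherical simplices of $\operatorname{Lk}\tau$. The multiplicities $1\le\mu(\tau,\sigma)\le\aleph_0$ are given in §6.*

Corollary 11 combines Theorems C and D to decide $n$-connectivity at infinity for every $n$.

Our main tool is Bestvina–Brady Morse theory [BB], applied at infinity in the spirit of [BM, DM]. The key point is to order each infinite vertex group so that its Cayley graph has no dead ends.

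## 2. A complex for $G$

### Normal forms

We use Green's normal form theorem [Gr]. Every $g\in G$ has a reduced expression as a product of *syllables*, which are nontrivial elements of vertex groups. The expression is unique up to interchanging consecutive syllables belonging to adjacent vertices.

If some reduced expression for $g$ ends with a syllable in $G_v$, call that syllable $g_v$. Otherwise put $g_v=1$. The set $\{v:g_v\ne1\}$ is a simplex.

For $W\subset V$ put $M_W=\{m\in G:m_v=1\text{ for all }v\in W\}$. Every element of $G$ is uniquely $my$ with $m\in M_W$ and $y\in G_W$. Reduced expressions for $m$ and $y$ concatenate to a reduced expression, and
$$(my)_v=y_v\qquad(v\in W).\tag{2.1}$$

### The construction

For each $v$ let $X_v$ be a connected locally finite CW complex with vertex set $G_v$. **When $G_v$ is finite, $X_v$ is always the full simplex on $G_v$.** Put $X_\rho=\prod_{v\in\rho}X_v$ for $\rho\in L$.

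For each $\rho\in L$ and $m\in M_\rho$, take a copy $mX_\rho$ of $X_\rho$ with vertex set $mG_\rho$, and call it a *block*. If $\rho'\subset\rho$ and $a\in G_{\rho-\rho'}$, then $ma\in M_{\rho'}$ by (2.1). Identify the block $(ma)X_{\rho'}$ with $\{a\}\times X_{\rho'}\subset mX_\rho$. Call the resulting complex $Y$. This is a version of the polyhedral product construction in [DO].

The vertex set of $Y$ is $G$. Each cell is uniquely $m\prod_{v\in\rho}c_v$, where $m\in M_\rho$ and each $c_v$ is a positive-dimensional cell of $X_v$. We call $\rho$ its *type*. Each vertex lies in one block for each $\rho$. So the blocks form a locally finite family, and $Y$ is locally finite.

Write $Y_W$ for the corresponding complex for $G_W$. By (2.1), the cells whose type lies in $W$ form disjoint copies $mY_W$ of $Y_W$, indexed by $m\in M_W$. Also
$$Y_{\operatorname{st}\tau}=X_\tau\times Y_{\operatorname{lk}\tau}.$$

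A *model* for a group $\Pi$ is a connected locally finite complex with vertex set $\Pi$, on which left translation extends to a cocompact cell-permuting action. If each $X_v$ is a model for $G_v$, then $Y$ is a model for $G$: when $gm=m'y$ with $m'\in M_\rho$ and $y\in G_\rho$, the element $g$ maps $mX_\rho$ to $m'X_\rho$ by $y$. We will also use complexes $X_v$ that are not models.

**Lemma 1.** *If every $X_v$ is $k$-connected, then so is $Y$.*

*Proof.* Induct on $|V|$. If $\Gamma$ is complete, $Y$ is the product of the $X_v$. Otherwise choose $v$ with $\operatorname{st}v\ne V$. Then $Y$ is the union of the copies of $Y_{\operatorname{st}v}$ and $Y_{V-v}$. These meet along copies of $Y_{\operatorname{lk}v}$, in the pattern of the Bass–Serre tree of $G=G_{\operatorname{st}v}*_{G_{\operatorname{lk}v}}G_{V-v}$. A tree of $k$-connected complexes glued along $k$-connected subcomplexes is $k$-connected. ∎

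## 3. Morse theory

**Lemma 2.** *Let $X$ be an infinite connected locally finite graph. Let $B$ be a finite, possibly empty, set of vertices such that all components of $X-B$ are infinite. Then the vertices can be enumerated, starting with those of $B$, so that every vertex has a later neighbour.*

*Proof.* Exhaust the vertex set by finite sets $\emptyset=B_0\subset B_1=B\subset B_2\subset\cdots$ such that all components of each $X-B_i$ are infinite. This is possible because we may add to any finite set the finite components of its complement.

List the sets $B_{i+1}-B_i$ in turn. List each in order of non-increasing distance to $X-B_{i+1}$, measured in $X-B_i$. These distances are finite and positive. Each vertex has a neighbour in $X-B_i$ at smaller distance, and that neighbour comes later. ∎

For each $v$ choose a bijection $h_v$ from $G_v$ to an initial segment of $\{0,1,2,\dots\}$. For $v\in V_\infty$, choose it by applying Lemma 2 to a model $X_v$. After a left translation we may assume $h_v(1)=0$.

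Define the *height* $h(g)$ as the sum of the heights of the syllables of $g$. The sublevel sets of $h$ are finite. On a block we have
$$h(my)=h(m)+\sum_{v\in\rho}h_v(y_v).\tag{3.1}$$

For $v\in V_f$ let $t_v\neq1$ be the highest element of $G_v$. For each $g\in G$, the set
$$\sigma(g)=\{v\in V_f:g_v=t_v\}$$
is a spherical simplex.

For the rest of this section, let the $X_v$ be simplicial complexes in which every vertex other than the $t_v$ has a higher neighbour. Cells of $Y$ are then products of simplices. By (3.1) each cell has a unique lowest vertex, from which its other vertices are reached by ascending edge paths. The *ascending link* $A(g)$ is the link of $g$ in the union of the cells whose lowest vertex is $g$.

For a simplicial complex $K$ and complexes $A_v$ indexed by its vertices, write
$$J(K;A_v)=\bigcup_{\rho\in K}\ \mathop{\ast}_{v\in\rho}A_v$$
for the polyhedral join. Let $A_v(a)$ be the subcomplex of the link of $a$ in $X_v$ spanned by the higher vertices. It is empty exactly when $v\in V_f$ and $a=t_v$. So (2.1) and (3.1) give
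$$A(g)=J\big(L-\sigma(g);\,A_v(g_v)\big),\tag{3.2}$$
and all the factors appearing here are nonempty.

Call $U\subset G$ an *upper set* if it is cofinite and contains every higher neighbour of each of its elements. Let $Y[U]$ be the full subcomplex on $U$. The complexes $Y_t=Y[\{h\ge t\}]$ form a cofinal sequence of neighbourhoods of infinity.

**Lemma 3.** *If all $A(g)$ are connected, then $Y[U]$ is connected for every upper set $U$, and $\pi_1Y[U']\to\pi_1Y[U]$ is onto for all upper sets $U'\subset U$. If all $A(g)$ are simply connected, these maps are isomorphisms.*

*Proof.* Add the finitely many elements of $U-U'$ to $U'$ in order of non-increasing height. Every intermediate set is an upper set. Adding $g$ therefore adds exactly the cells with lowest vertex $g$. Each such cell is a cone from $g$ on the union of its faces not containing $g$. So the effect is to attach a cone on $A(g)$ along its base.

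If $A(g)$ is connected, this does not change $\pi_0$. Taking $U=G$ and using Lemma 1 gives the connectivity statement. The statements about $\pi_1$ follow from van Kampen's theorem. ∎

**Lemma 4.** *Let $K$ be a finite connected simplicial complex with at least two vertices, and let all $A_v$ be nonempty.*

*(i) $J(K;A_v)$ is connected.*

*(ii) Suppose that $K$ is simply connected, that $\operatorname{Lk}_Kv$ is connected whenever $A_v$ is disconnected, and that $\operatorname{Lk}_K\{u,v\}\ne\emptyset$ whenever $\{u,v\}$ is an edge with $A_u$ and $A_v$ both disconnected. Then $J(K;A_v)$ is simply connected.*

*Proof.* (i) For each edge $\{u,v\}$ the join $A_u*A_v$ is connected. These joins contain all the vertices, and they overlap when the edges do.

(ii) Start with $K$, and replace its vertices $v$ by the complexes $A_v$ one at a time. Let $J'$ be the complex just before $v$ is replaced, and let $\Lambda\ne\emptyset$ be the link of $v$ in $J'$. Identify $v$ with a vertex of $A_v$. The next complex is $J''=J'\cup(A_v*\Lambda)$, and the two pieces meet in the cone $v*\Lambda$. Hence
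$$\pi_1J''\cong\pi_1J'*\pi_1(A_v*\Lambda).\tag{3.3}$$

A join of two nonempty complexes is simply connected if one of them is connected. So it suffices to show that $\Lambda$ is connected when $A_v$ is not. In that case $\operatorname{Lk}_Kv$ is connected, and $\Lambda$ is a polyhedral join over it. If $\operatorname{Lk}_Kv$ has at least two vertices, apply (i). If it is a single vertex $u$, then $\operatorname{Lk}_K\{u,v\}=\emptyset$, so $A_u$ is connected. Then $\Lambda$, which is $A_u$ or a point, is connected. ∎

**Lemma 5.** *Suppose the graph product is nondegenerate and no spherical simplex separates. Then $L-\sigma$ is connected with at least two vertices for every spherical $\sigma$, every $G_{\operatorname{lk}v}$ is infinite, and every $A(g)$ is connected.*

*Proof.* Nondegeneracy gives $L-\sigma\neq\emptyset$. Suppose $L-\sigma$ is a single vertex $v$. By nondegeneracy $\operatorname{lk}v$ is a proper face of $\sigma$. This face separates $v$ from the rest of $\sigma$, a contradiction. This proves the first assertion.

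If $\operatorname{lk}v$ were a spherical simplex, $v$ would be isolated in $L-\operatorname{lk}v$, contrary to the first assertion. The last assertion follows from (3.2) and Lemma 4(i). ∎

## 4. Proof of Theorem A

We use the standard criterion [Ge, §16.1]. A connected locally finite complex is semistable if and only if, at each end, the tower of fundamental groups of a neighbourhood basis, based along a ray, is Mittag-Leffler. Cells of dimension at least three, repeated 2-cells, and the collapse of the bigons coming from involutions do not affect this criterion.

The new obstruction comes from a general fact.

**Proposition 6.** *Every finitely generated, multi-ended, semistable group $\Pi$ is finitely presented.*

*Proof.* Let $Z=Z(S,R)$ be semistable. Choose a ball in the Cayley graph whose complement has at least two infinite components, and let $E$ be the vertex set of one of them. Then $E$ and its complement $E^c$ are infinite, span connected subgraphs, and are joined by finitely many edges. Call their translates *half-spaces*.

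Let $K$ be a finite connected subcomplex containing every cell that has vertices in both $E$ and $E^c$. Let $N$ be the normal subgroup of $\pi_1Z$ generated by the loops in translates of $K$. We show that $N=\pi_1Z$. It follows that $R$, together with the labels of finitely many loops generating $\pi_1K$, is a defining set of relations.

*Step 1. If $U$ is a half-space, a loop in $Z[U^c]$ that is freely homotopic to a loop in $Z[U]$ lies in $N$.*

After translating, assume $\{U,U^c\}=\{E,E^c\}$. Then $Z/K$ is the wedge of the images of $Z[E]$ and $Z[E^c]$. Elements of different free factors are conjugate only if they are trivial. So the loop dies in $\pi_1(Z/K)=\pi_1Z/\langle\!\langle\pi_1K\rangle\!\rangle$.

*Step 2. If $U$ is a half-space and $B$ is finite, then $U-B$ contains a half-space.*

Enlarge $B$ so that $U^c\cup B$ spans a connected subgraph. The set $U-B$ is infinite and has finite edge boundary, so it contains arbitrarily large balls. In particular it contains the vertices of some $gK$. The connected subgraph on $U^c\cup B$ misses $gK$, so it lies in $gE$ or in $gE^c$. The other of these half-spaces lies in $U-B$.

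*Step 3.* Let $\gamma$ be any edge loop. Every half-space contains a translate of $\gamma$. By Step 2 we can choose half-spaces $U_1\supset U_2\supset\cdots$ with empty intersection, such that $Z[U_i-U_{i+1}]$ contains a translate $\gamma_i$ of $\gamma$.

The complexes $Z[U_i]$ are connected and nested, have compact frontier, and have empty intersection. So they form a neighbourhood basis of one end. By the Mittag-Leffler condition, the images of their fundamental groups in $\pi_1Z$ stabilize. For large $i$, the loop $\gamma_i$ is therefore freely homotopic into $Z[U_{i+1}]$. By Step 1, $\gamma_i$ lies in $N$. Membership in $N$ is invariant under translation, so $\gamma$ lies in $N$. ∎

*Proof of Theorem A.* Induct on $|V|$. There are three cases.

**Case 1: the graph product is degenerate.** Then (b) fails. Finite groups are semistable, so we need only check that, for $\Phi$ finite, $\Pi\times\Phi$ is semistable if and only if $\Pi$ is.

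Given $S$ and $R$ for $\Pi$, let $S^*=S\cup(\Phi-1)$. Let $R^*$ consist of $R$, the multiplication table of $\Phi$, and the commutators of $S$ with $\Phi-1$. Then $Z(S^*,R^*)$ is the 2-skeleton of the product of $Z(S,R)$ with a finite simply connected complex. So it is semistable exactly when $Z(S,R)$ is.

Any finite set of $S^*$-relations consists of consequences of some $R^*$. Adding relations preserves semistability. So does deleting finitely many redundant ones, since their 2-cells can be replaced by discs of bounded diameter. This proves the equivalence.

**Case 2: it is nondegenerate and no spherical simplex separates.** Condition (b) fails, and (a) fails by Lemma 5. For $v\in V_\infty$ take $X_v$ to be a simplicial Cayley graph. The 2-skeleton of $Y$ is then a Cayley graph of $G$ with finitely many orbits of triangles and squares attached. By Lemmas 5 and 3, each $Y_t$ is connected and each map $\pi_1Y_{t+1}\to\pi_1Y_t$ is onto. Hence $G$ is one-ended and semistable.

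**Case 3: a spherical simplex $\sigma$ separates.** Write $V=V_1\cup V_2$ with $V_1,V_2$ proper subsets, $V_1\cap V_2=\sigma$, and no edges between $V_1-\sigma$ and $V_2-\sigma$. Then $G=G_{V_1}*_{G_\sigma}G_{V_2}$ is multi-ended.

If some $G_v$ is not finitely presented, then neither is $G$, because $G_v$ is a retract of $G$. In this situation (b) holds, and $G$ is not semistable by Proposition 6.

Otherwise all the groups are finitely presented. An amalgam of two finitely presented groups over a finite group is semistable if and only if both factors are ([M87] and [M20, Theorem 3.3]). By induction, $G$ fails to be semistable exactly when (a) holds for $V_1$ or for $V_2$. A vertex as in (a) has an infinite group, so it lies outside $\sigma$ and has the same link in its $V_i$ as in $V$. Thus $G$ fails to be semistable exactly when (a) holds.

Finally, a nondegenerate one-ended graph product falls under Case 2. ∎

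## 5. Proof of Theorem C

Take the $X_v$ to be simply connected simplicial models, for example Rips complexes with large parameter. By Lemma 1, $Y$ is a simply connected model for $G$. So $G$ is simply connected at infinity if and only if, for every compact $C\subset Y$, all loops in some $Y_t$ contract in $Y-C$.

Both sides of the asserted equivalence imply that no spherical simplex separates. Hence Lemma 5 applies throughout.

### Sufficiency

Assume (1)–(3). We enlarge $Y$ to a complex with simply connected ascending links, and then retract its 2-skeleton properly.

For one-ended $G_v$, identify $G_v$ with $\mathbb N$ using $h_v$. Choose an increasing function $\varphi$ such that $\varphi(i)$ exceeds $i$ and all neighbours of $i$ in $X_v$. Let $X_v^+\supset X_v$ be the simplicial complex whose simplices are the finite sets $s\subset\mathbb N$ with $\max s\le\varphi(\min s)$.

This complex is locally finite, and all its ascending links are nonempty simplices. The lower neighbours of each vertex other than $0$ also span a nonempty simplex, so $X_v^+$ is contractible. For all other $v$ put $X_v^+=X_v$. Let $Y^+\supset Y$ be the complex built from the $X_v^+$, with the same height function.

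In formula (3.2) for $Y^+$, a factor can be disconnected only when $G_v$ is multi-ended. By (1)–(3) and Lemma 4(ii), all ascending links of $Y^+$ are simply connected. By Lemmas 1 and 3, every $Y_t^+$ is simply connected.

*Claim. There is a proper map $r:(Y^+)^{(2)}\to Y$ that is the identity on $Y^{(2)}$.*

The claim finishes the proof. Given a compact $C\subset Y$, choose $t$ so that $Y_t^+$ misses $r^{-1}(C)$. An edge loop in $Y_t$ bounds a disc in the 2-skeleton of $Y_t^+$. The image of this disc under $r$ contracts the loop in $Y-C$.

To prove the claim, first choose proper retractions $f_v:(X_v^+)^{(1)}\to X_v^{(1)}$, taking the identity when $X_v^+=X_v$. These exist for the following reason. If $X_v$ is one-ended and $B$ is finite, all but finitely many new edges have both endpoints in the infinite component of $X_v-B$. So we may send each new edge to an edge path joining its endpoints that avoids as large a ball about $1$ as possible.

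Define $r$ on edges and squares, block by block, using the maps $f_v$ and $f_u\times f_v$. Let it be the identity on triangles of $Y$. This much is proper, because the blocks form a locally finite family.

It remains to treat the new triangles of type $\{v\}$, for one-ended $G_v$. The copies of $Y_{\operatorname{st}v}$ form a locally finite family, so it suffices to work in one copy $X_v\times Y_{\operatorname{lk}v}$. Enumerate the corresponding new triangles as $\Delta_i\times\{y_i\}$, where $\Delta_i\subset X_v^+$ and $y_i\in G_{\operatorname{lk}v}$. The boundary of the $i$-th triangle has been sent to $\ell_i\times\{y_i\}$, where $\ell_i=f_v(\partial\Delta_i)$. Choose a disc $D_i$ in $X_v$ bounded by $\ell_i$.

By Lemma 5, $Y_{\operatorname{lk}v}$ is infinite. Enumerate its vertices as in Lemma 2. Let $p_i$ be a path of length $i$ from $y_i$ in which every step goes to a later vertex, and let $z_i$ be its endpoint. Map the $i$-th triangle to the singular disc
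$$(\ell_i\times p_i)\ \cup\ (D_i\times\{z_i\}).$$
This is the usual way to contract loops at infinity in a product; compare [Ja].

Let $P\times Q$ be a product of finite subcomplexes. Only finitely many $z_i$ lie in $Q$, since $z_i$ has index at least $i$. If $\ell_i\times p_i$ meets $P\times Q$, there are finitely many possibilities for $\Delta_i$, because $f_v$ is proper. There are also finitely many for $y_i$, because $y_i$ comes no later than some vertex of $Q$. So only finitely many of the discs meet $P\times Q$, and $r$ is proper.

### Necessity

Assume $G$ is one-ended and simply connected at infinity.

For each multi-ended $G_v$, choose a finite connected vertex set $B_v$ such that $X_v-B_v$ has at least two components, all infinite. By Lemma 2 and a translation, we may take $B_v$ to be an initial segment for $h_v$, containing $1$. Partition $G_v-B_v$ into two nonempty unions of components, $P_v^+$ and $P_v^-$.

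Let $\sigma$ be spherical, and let $\tau$ be a set of vertices with multi-ended groups such that $\sigma\cup\tau\in L$. Let $K_\tau$ be the polyhedral join over $L-\sigma$ in which each $v\in\tau$ is replaced by two points $v^\pm$ and the other vertices are unchanged.

*Claim. $K_\tau$ is simply connected.*

Put $T_v=G_v$ for $v\in\sigma$, put $T_v=B_v$ for $v\in\tau$, and put $T_v=\{1\}$ otherwise. Call an element of $G_v$ *large* if it lies outside $T_v$. Its *label* is the vertex $v^\pm$ of $K_\tau$ if $v\in\tau$ and the element lies in $P_v^\pm$. Otherwise its label is $v$.

Let $U$ be the set of elements of $G$ having a large syllable. Its complement is the finite set $\prod_{v\in\sigma\cup\tau}T_v$. Each $T_v$ is an initial segment, so $U$ is an upper set.

For $g\in G$, consider those large syllables in a reduced expression whose vertex is adjacent to the vertex of every earlier large syllable. Let $\lambda(g)$ be the set of their labels. It is unchanged by the allowed interchanges of syllables. It is a simplex of $K_\tau$, and it is nonempty for $g\in U$.

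For a vertex $my$ of a block $mX_\rho$, the set $\lambda(my)$ consists of $\lambda(m)$ and the labels of those large $y_v$ for which $v$ is adjacent to the vertex of every large syllable of $m$.

Now let $c=m\prod c_v$ be a cell of $Y[U]$. All large vertices of a simplex $c_v$ have the same label. Choose a vertex $my$ of $c$ with $y_v$ large whenever $c_v$ has a large vertex. Then $\lambda(my)$ contains $\lambda(g)$ for every vertex $g$ of $c$. So the union $\lambda(c)$ of these sets is a nonempty simplex, and it increases with $c$. Induction over skeleta gives a map
$$f:Y[U]\to K_\tau\quad\text{with}\quad f(c)\subset\lambda(c).$$

This map is onto on $\pi_1$. For each vertex $x$ of $K_\tau$, lying over $v$, choose an edge path $p_x$ in $X_v$ from $1$ to a large element $a_x$ with label $x$, all of whose earlier vertices lie in $T_v$. Then $f(a_x)=x$. For an edge $\{x,x'\}$, follow $a_xp_{x'}$ from $a_x$ to $a_xa_{x'}$, and then follow $a_{x'}p_x$ backwards to $a_{x'}$. This path lies in $Y[U]$, and $f$ maps it into the edge $\{x,x'\}$. So every edge loop of $K_\tau$ lifts up to homotopy.

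By Lemmas 5 and 3, $\pi_1Y_t\to\pi_1Y[U]$ is onto for all large $t$. Since $Y[U]$ is a neighbourhood of infinity and $G$ is simply connected at infinity, this map is also trivial for large $t$. Hence $\pi_1Y[U]=1$, and the claim follows.

Taking $\tau=\emptyset$ gives (1). For (2) and (3), note that $\operatorname{Lk}\tau-\sigma$ is unchanged if $\sigma$ is replaced by $\sigma\cap\operatorname{lk}\tau$. So we may assume $\sigma\cup\tau\in L$.

For $\tau=\{v\}$, the complex $\operatorname{Lk}v-\sigma$ is nonempty by Lemma 5. By (3.3) its suspension is simply connected, so it is connected. This is (2).

For $\tau=\{u,v\}$, suppose $\operatorname{Lk}\tau-\sigma$ is empty. Then the edges of the 4-cycle $u^+v^+u^-v^-$ lie in no triangle of $K_\tau$, so this cycle is essential. This contradiction proves (3). ∎

## 6. Cohomology: Theorems D and B

Let the $X_v$ be any models, and choose heights as in §3. Write $C_c^*$ for finitely supported integral cellular cochains. Write $\widetilde C^{*-1}(K)$ for the augmented simplicial cochain complex, with a simplex $\rho$ placed in degree $|\rho|$. For $K=\emptyset$ this is $\mathbb Z$ in degree $0$.

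**Proposition 7.** *There is a homotopy equivalence of complexes of abelian groups*
$$C_c^*(Y)\ \simeq\bigoplus_{\tau\in L,\ \tau\subset V_\infty}\ \bigoplus_{g\in M_\tau}C_c^*(X_\tau)\otimes\widetilde C^{*-1}\big(\operatorname{Lk}\tau-\sigma(g)\big).$$

*Proof. Step 1: splitting the vertex complexes.* Put $C_v=C_c^*(X_v)$. For every $a\in G_v$, except $t_v$ when $G_v$ is finite, choose an edge $e_a$ from $a$ to a higher vertex.

Let $1_a$ be the indicator function of such a vertex. On the chosen edges, $\delta1_a$ equals $-e_a^*$ plus a sum of terms $e_b^*$ with $b$ lower than $a$. This system is triangular. So $\delta$, followed by restriction to the chosen edges, maps the span of these $1_a$ isomorphically onto the finitely supported cochains on the chosen edges.

For infinite $G_v$ this span is $C_v^0$. For finite $G_v$ it is a complement to the constants. In both cases
$$C_v^1=\delta C_v^0\oplus D_v^1,$$
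where $D_v^1$ consists of the cochains vanishing on all $e_a$. Put $D_v^0=0$ and $D_v^j=C_v^j$ for $j\ge2$. Then
$$C_v=(C_v^0\to\delta C_v^0)\oplus D_v$$
as complexes.

If $G_v$ is infinite, the first summand is contractible, so $D_v\simeq C_v$. If $G_v$ is finite, the first summand carries all the cohomology of the simplex $X_v$, so $D_v$ is contractible.

*Step 2: splitting $C_c^*(Y)$.* Fix an order on $V$ to orient product cells. As a graded group,
$$C_c^*(Y)=\bigoplus_{\rho\in L}\ \bigoplus_{m\in M_\rho}\ \bigotimes_{v\in\rho}(\delta C_v^0\oplus D_v).$$
Expand the tensor products. Let $S_\tau$ be the sum of the terms in which $D_v$ is chosen exactly for $v\in\tau$. Write $Q(V)=S_\emptyset$, and define $Q(W)\subset C_c^*(Y_W)$ in the same way.

For $\rho\in L$, identify $C_c^0(Y)=\mathbb ZG$ with $\bigoplus_{m\in M_\rho}\bigotimes_{v\in\rho}C_v^0$. Applying $\delta$ in every factor gives a surjection $\delta_\rho$ from $\mathbb ZG$ onto the part of $Q(V)$ of type $\rho$. The product formula for coboundaries, applied in each block, gives
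$$\delta(\delta_\rho f)=\sum_{u\in\operatorname{lk}\rho}(-1)^{\#\{v\in\rho\,:\,v<u\}}\,\delta_{\rho\cup\{u\}}f.\tag{6.1}$$
In particular $Q(V)$ is a subcomplex.

A cell whose type contains $\tau$ lies, together with all its cofaces, in one copy of $X_\tau\times Y_{\operatorname{lk}\tau}$. It follows that each $S_\tau$ is a subcomplex, and
$$S_\tau\cong\bigoplus_{m\in M_{\operatorname{st}\tau}}\Big(\bigotimes_{v\in\tau}D_v\Big)\otimes Q(\operatorname{lk}\tau).\tag{6.2}$$

*Step 3: computing $Q(V)$.* We use a basis of the kind used in [DDJMO]. Let $b_g$ be the indicator function of the finite coset $gG_{\sigma(g)}$. By (3.1), $g$ is the unique highest element of this coset. So the $b_g$ form a basis of $\mathbb ZG$.

For $v\in V_f$, let $I_v\subset\mathbb ZG$ consist of the functions that are constant on each left coset of $G_v$. It contains $b_g$ whenever $v\in\sigma(g)$, and these elements span it. Indeed, if $0\ne f\in I_v$, any highest element $g$ of its support has $g_v=t_v$. Subtract $f(g)b_g$ and repeat. The process ends because the sublevel sets of $h$ are finite.

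The kernel of $\delta$ on $C_v^0$ is zero for $v\in V_\infty$, and consists of the constants for $v\in V_f$. Hence
$$\ker\delta_\rho=\sum_{v\in\rho\cap V_f}I_v=\operatorname{span}\{b_g:\sigma(g)\cap\rho\ne\emptyset\}.$$
So the elements $\delta_\rho b_g$ with $\rho\in L-\sigma(g)$ form a basis of $Q(V)$, and all other $\delta_\rho b_g$ vanish. By (6.1),
$$Q(V)\cong\bigoplus_{g\in G}\widetilde C^{*-1}(L-\sigma(g)).$$

Apply this to $\operatorname{lk}\tau$ and substitute in (6.2). By Step 1, $\bigotimes_{v\in\tau}D_v$ is contractible unless $\tau\subset V_\infty$, in which case it is homotopy equivalent to $C_c^*(X_\tau)$. Finally, by (2.1), multiplication $(m,y)\mapsto my$ is a bijection $M_{\operatorname{st}\tau}\times G_{\operatorname{lk}\tau}\to M_\tau$, and $\sigma(my)\cap\operatorname{lk}\tau=\sigma(y)$. ∎

For a spherical simplex $\sigma$ of $\operatorname{Lk}\tau$, define
$$\mu(\tau,\sigma)=\#\{g\in M_\tau:\sigma(g)\cap\operatorname{lk}\tau=\sigma\}.$$
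The element $\prod_{v\in\sigma}t_v$ shows that $\mu(\tau,\sigma)\ge1$.

The following comparison is standard.

**Lemma 8.** *Let $Z$ be an $(n-1)$-connected model for $\Pi$, with $n\geq 2$. Then $H_c^j(Z)\cong H^j(\Pi;\mathbb Z\Pi)$ for $j<n$, and likewise over any field. Moreover $H_c^n(Z)$ is the direct sum of $H^n(\Pi;\mathbb Z\Pi)$ and a free abelian group.*

*Proof.* The action is proper and cocompact, so $H_c^*(Z)$ is the equivariant cohomology of $Z$ with coefficients in $\mathbb Z\Pi$ [Br, VII.7 and VIII.7]. The spectral sequence with $E_2^{pq}=H^p(\Pi;H^q(Z;\mathbb Z\Pi))$ gives the isomorphisms for $j<n$, and the same argument works over a field. It also gives an exact sequence
$$0\to H^n(\Pi;\mathbb Z\Pi)\to H_c^n(Z)\to\operatorname{Hom}(H_nZ,\mathbb Z\Pi).$$
The image of the last map is a countable subgroup of a product of copies of $\mathbb Z$. Such a group is free by Specker's theorem, so it splits off. ∎

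*Proof of Theorem D.* For a given $n\ge0$, choose $(n+1)$-connected models $X_v$. By Lemmas 1 and 8, $Y$ and the $X_\tau$ compute the group-ring cohomology of $G$ and the $G_\tau$ through degree $n$. Take cohomology in Proposition 7. A complex $C$ of free abelian groups is quasi-isomorphic to its cohomology, so for finite $K$,
$$H^n\big(C\otimes\widetilde C^{*-1}(K)\big)\cong\bigoplus_{p+q=n}\widetilde H^{p-1}(K;H^qC).$$
Collecting the terms with the same pair $(\tau,\sigma)$ gives the formula. ∎

We use two criteria of Geoghegan and Mihalik. Recall that a space is *$n$-acyclic at infinity* if it is noncompact and its reduced homology towers at infinity are pro-trivial through degree $n$.

**Theorem 9** ([GM1]; see [Ge, Chapter 13]). *A group $\Pi$ of type $F_{k+1}$ is $H_k$-semistable if and only if $H^{k+1}(\Pi;\mathbb Z\Pi)$ modulo torsion is free abelian.*

**Theorem 10** ([GM1, GM2]; see [Ge, Chapter 13]). *A group $\Pi$ of type $F_\infty$ is $n$-acyclic at infinity if and only if $H^j(\Pi;\mathbb Z\Pi)=0$ for $j\le n+1$ and $H^{n+2}(\Pi;\mathbb Z\Pi)$ is torsion-free.*

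*Proof of Theorem B.* Put $n=k+1$ and choose $k$-connected models $X_v$. By Lemma 1, each $Y_W$ is a $k$-connected model, so each $G_W$ has type $F_n$.

Write $\overline H$ for cohomology modulo torsion. The Künneth sequence for complexes of free abelian groups splits, and its Tor terms are torsion. So Proposition 7 expresses $\overline H{}^n_c(Y)$ as a direct sum of the groups
$$\Big(\bigotimes_{v\in\tau}\overline H{}^{q_v}_c(X_v)\Big)\otimes\mathbb Z^{\,\tilde b_{p-1}(\operatorname{Lk}\tau-\sigma)},\qquad p+\sum_{v\in\tau}q_v=n.\tag{6.3}$$
Here $\tilde b$ denotes the reduced Betti number and $(\tau,\sigma)$ is as in Theorem D. Every such group occurs at least once.

A direct sum of abelian groups is free exactly when all its summands are. A finite tensor product of nonzero torsion-free groups is free exactly when all its factors are, because each factor embeds in it. So $\overline H{}^n_c(Y)$ is not free if and only if some term (6.3) has a non-free factor $\overline H{}^q_c(X_v)$ and all its other factors are nonzero.

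Fix $v$ and $q$. The link of $\tau$ in $L$ is the link of $\tau-\{v\}$ in $\operatorname{Lk}v$. Hence the products of the other factors are precisely the terms (6.3) for $Y_{\operatorname{lk}v}$ in degree $n-q$. Therefore $\overline H{}^n_c(Y)$ is not free if and only if, for some $v\in V_\infty$ and $q\le n$,
$$\overline H{}^q_c(X_v)\text{ is not free}\quad\text{and}\quad\overline H{}^{\,n-q}_c(Y_{\operatorname{lk}v})\ne0 .$$

For a finitely generated group, $H^0$ and $H^1$ with group-ring coefficients are free abelian [Ge, Chapter 13]. So $q\ge2$. Put $i=q-1$. By Lemma 8 and Theorem 9, the first condition says that $G_v$ is not $H_i$-semistable. By Lemma 8, the second says that $H^{k-i}(G_{\operatorname{lk}v};\mathbb QG_{\operatorname{lk}v})\ne0$.

Finite groups are $H_i$-semistable for all $i$, so the restriction to $v\in V_\infty$ is harmless. Applying Lemma 8 and Theorem 9 to $G$ completes the proof. ∎

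For a field $\mathbb F$, let $d_{\mathbb F}(\Pi)$ be the least $j$ with $H^j(\Pi;\mathbb F\Pi)\ne0$, or $\infty$ if there is none.

**Corollary 11.** *Let all $G_v$ have type $F_\infty$, and let $n\ge0$. Then $G$ is $n$-acyclic at infinity if and only if*
$$\widetilde H^j(\operatorname{Lk}\tau-\sigma;\mathbb F)=0\qquad\text{for }-1\le j\le n-\sum_{v\in\tau}d_{\mathbb F}(G_v),$$
*for every field $\mathbb F$ and every pair $(\tau,\sigma)$ as in Theorem D. If the graph product is nondegenerate and $n\ge1$, then $G$ is $n$-connected at infinity if and only if this condition and conditions (1)–(3) of Theorem C hold.*

*Proof.* By universal coefficients, the criterion of Theorem 10 is equivalent to the vanishing of $H^j(G;\mathbb FG)$ for all $j\le n+1$ and all fields $\mathbb F$. Tensor Proposition 7 with $\mathbb F$, using $(n+2)$-connected models. By the Künneth formula, a nonzero group $\widetilde H^j(\operatorname{Lk}\tau-\sigma;\mathbb F)$ contributes in some degree at most $n+1$ exactly when $j+1+\sum_{v\in\tau}d_{\mathbb F}(G_v)\le n+1$. This proves the first statement.

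By the Hurewicz theorem at infinity [Ge, Chapter 17], a one-ended group of type $F_\infty$ is $n$-connected at infinity exactly when it is simply connected at infinity and $n$-acyclic at infinity. The second statement now follows from Theorem C. ∎
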